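\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rnd}[1]{\lfloor #1 \rceil}

\begin{document}

\title{Approximation Schemes for\\ The Stochastic Evaluation of Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of evaluating a symmetric function of $n$ independent random bits, also known as unweighted \emph{stochastic score classification}. Bit $i$ equals $1$ with probability $p_i$, and testing it costs $c_i$. Bits are tested one at a time until the value of the function is determined, and the expected cost is to be minimized. For general costs, the best known approximation ratio is $3+2\sqrt2\approx5.83$, for adaptive and non-adaptive strategies alike. An approximation scheme was known only for non-adaptive strategies with unit costs.

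We give approximation schemes for both versions, with arbitrary costs and probabilities. For adaptive strategies we obtain a deterministic EPTAS, which extends to every fixed alphabet and to every monotone stopping rule that depends only on the outcome counts. For non-adaptive strategies we obtain a deterministic PTAS. Our starting point is the scale-by-scale decomposition into heavy and light items that Faenza, Segev, and Zhang developed for incremental knapsack. We show that, at any one scale of spending, the tests can be merged into a constant number of batches at almost no loss, even though the stopping rule must be met exactly.
\end{abstract}

\tableofcontents

\section{Introduction}

Diagnosing a patient, inspecting a system, and counting votes all involve paying for observations until a question can be answered. The answer is often certain well before everything has been observed, so the order of the observations determines the cost. Finding a good order is the subject of sequential testing \citep{Unluyurt04}, studied in computer science as stochastic function evaluation \citep{DHK16}. This paper concerns the case where the answer depends only on how many times each outcome occurs.

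\paragraph{Symmetric functions and tallies.} Consider a physician who assigns a patient to a risk class according to the number of positive results among $n$ tests. Testing may stop as soon as the remaining results can no longer change the class. This is the unweighted \emph{stochastic score classification} problem of \citet{GGHK18}. Since the number of classes is unrestricted, it is the same as evaluating an arbitrary symmetric function of $n$ bits.

We work in a slightly broader model, which we call the \emph{tallying} problem. Test $i\in[n]$ has a cost $c_i>0$ and an outcome $X_i\in[d]$. The outcomes are independent, with $\Pr[X_i=j]=p_{ij}$. The \emph{tally} $Y_S\in\{0,\dots,n\}^d$ of a set $S$ of tests records how many of them have each outcome. We are also given a \emph{goal} $\cG\subseteq\{0,\dots,n\}^d$, which is upward closed, contains every possible value of $Y_{[n]}$, and does not contain $0$. A strategy $\pi$ performs tests one after another, and is allowed to stop once their tally lies in $\cG$. We write $C_\pi$ for its random cost, and wish to minimize $\E[C_\pi]$. An \emph{adaptive} strategy may choose each test according to earlier outcomes. A \emph{non-adaptive} strategy follows a fixed permutation and stops as soon as it can. The input $\cI$ lists $\cG$ and the rational costs and probabilities. The alphabet size $d\ge2$ is fixed, and asymptotic notation hides dependencies on it.

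To evaluate a symmetric function $f$ when all outcomes have positive probability, put $y$ in $\cG$ if $f$ is constant on the tallies $y'\geq y$ whose entries sum to $n$. Score classification is the case $d=2$. Weighted score classification, where the class depends on $\sum_i a_iX_i$ for bits $X_i$, is also covered if the weights $a_i\ge0$ take at most $k$ distinct values. For this purpose, let $d=2k$ and regard $(a_i,X_i)$ as the outcome of test $i$.

\paragraph{Closest earlier work.} With two classes, that is, for $k$-out-of-$n$ functions, an optimal adaptive strategy can be found in polynomial time \citep{BenDov81,SB84}. For arbitrary symmetric functions, \citet{GGHK18,GGHK22} obtained ratios that grow with $n$ or with the number of classes. \citet{GGN22} gave the first constant factor, even for arbitrary weights. In the unweighted case, \citet{Liu22} obtained the ratio $6$ and \citet{PS24} obtained $3+2\sqrt2$. The last guarantee is attained by a permutation and is measured against the adaptive optimum, so it applies to both versions of the problem. Unit costs are studied separately by \citet{GHKL22}.

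The work closest to ours is that of \citet{NRS25}, who designed a PTAS for the best non-adaptive strategy when all costs are equal. A recent account of the area is given by \citet{BDHL26}. To our knowledge, no approximation scheme was known for the adaptive evaluation of symmetric functions, even with unit costs. For non-adaptive evaluation with general costs, none was known even for $k$-out-of-$n$ functions.

\subsection{Results and techniques}

Our approach comes from the work of \citet{FSZ20} on generalized incremental knapsack. They call an item heavy or light by comparing its weight with the scale of its completion time. Each scale holds few heavy items, which can be handled individually, whereas light items behave like divisible material that can be selected by density. They also pass between permutations and chains of nested sets, and separate distant scales by averaging. We apply this plan with costs in the role of weights. The main new difficulty is that our objective is not a sum of item profits. A strategy must reach $\cG$ exactly, and missing it by one outcome can be arbitrarily expensive.

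\paragraph{Adaptive strategies.} Our main result, proved in Sections~\ref{sec:batch} and~\ref{sec:adaptive}, is an efficient polynomial-time approximation scheme (EPTAS).

\begin{theorem}\label{thm:intro-adaptive}
For every fixed alphabet, the adaptive tallying problem admits a deterministic EPTAS. In particular, so does adaptive unweighted score classification with arbitrary costs and any number of classes.
\end{theorem}

At a given scale of spending, we merge the tests into a constant number of batches. We then show that any strategy can be imitated by one that performs only whole batches. The imitator performs tests that differ from the requested ones, and stays slightly ahead in a few linear statistics. It keeps its unspent outcomes in a \emph{bank}, from which it answers the requests. Conditioned on the answers given so far, the balance of the bank remains nearly Gaussian in some coordinates and nearly Poisson in the others. This invariant makes the answers almost indistinguishable from real outcomes. It also keeps the real tally above the imitated one, so no threshold is ever rounded.

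\paragraph{Non-adaptive strategies.} Our second result, proved in Section~\ref{sec:nonadaptive}, removes the unit-cost assumption from the scheme of \citet{NRS25}. As in their work, the benchmark is the best permutation.

\begin{theorem}\label{thm:intro-nonadaptive}
Non-adaptive unweighted score classification, with arbitrary costs and any number of classes, admits a deterministic PTAS.
\end{theorem}

A permutation cannot be revised after an unlikely event, so exponentially small probabilities must now be approximated with small relative error. We show that two exponential tilts suffice for each prefix of the permutation. Each scale then becomes an incremental knapsack problem with a constant number of additive statistics.

Neither theorem covers score classification with arbitrarily many distinct weights, and Theorem~\ref{thm:intro-nonadaptive} is limited to binary outcomes.

\subsection{Related problems and methods}

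\citet{DHK16} gave a $3$-approximation for evaluating linear threshold functions. \citet{HLS24} gave constant-factor approximations for determining the winner of an election by absolute or relative majority. Their algorithms allow any number of candidates. When this number is fixed, Theorem~\ref{thm:intro-adaptive} improves the ratios to $1+\eps$.

Strategies that act in blocks were introduced for stochastic knapsack by \citet{BGK11}, and combined with Poisson approximation by \citet{LY13}. Both of these schemes relax the capacity. The framework of \citet{FLX18} needs a state variable with a constant number of values, which a tally does not have. Our covering lemma uses the telescoping argument of linear grouping \citep{FL81}. Claim~\ref{clm:clt} is a variant of the multinomial central limit theorems of \citet{VV11} and \citet{DDKT16}. Moment matching for sums of bits is taken from \citet{DP15}, and was used for stochastic knapsack by \citet{De18}. We prove the versions of these tools that we need.

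\section{A Batching Theorem for a Single Scale}\label{sec:batch}

In this section, costs are truncated at a given scale $B$. Given a partition of the tests into \emph{batches}, a \emph{batch strategy} is one that performs an entire batch in each step.

\begin{theorem}\label{thm:batch}
Let $\delta\in(0,\frac12]$ and $B>0$. In polynomial time, one can partition the tests into $\delta^{-O(1)}$ batches with the following property. For every strategy $\pi$, there is a randomized batch strategy $\beta$ with
\[ \E[\min\{C_\beta,B\}]\le \E[\min\{C_\pi,B\}]+\delta B . \]
\end{theorem}

\paragraph{Outline.} Section~\ref{sub:decomp} splits the tests into one heavy class and several light classes, and reduces the theorem to imitating each class separately. Section~\ref{sub:heavy} treats the heavy class. Section~\ref{sub:cover} constructs the light batches, and Section~\ref{sub:light} uses them to operate the bank. We scale costs so that $B=1$. For any function $w$ on tests, $w(S)$ stands for $\sum_{i\in S}w_i$, and $\tv$ denotes total variation distance.

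\subsection{Test decomposition and high-level overview}\label{sub:decomp}

\paragraph{Heavy and light tests.} We use a small parameter $\eta$ and thresholds $1=\Lambda_0<\dots<\Lambda_d$, whose values are set in Section~\ref{sub:light}. Test $i$ is \emph{heavy} if $c_i>\eta$, and \emph{light} otherwise. The heavy tests form one class.

For a light test $i$, let $o$ be a most likely outcome. There are $d-1$ ratios $p_{ij}/c_i$ with $j\ne o$, so one of the $d$ intervals $(\Lambda_{\ell-1},\Lambda_\ell]$ contains none of them. Fix such an $\ell$. The outcomes other than $o$ split into a set $F$ of \emph{frequent} outcomes and a set $Q$ of \emph{rare} ones, with
\begin{equation}\label{eq:class}
p_{ij}>\Lambda_\ell c_i\quad(j\in F),\qquad p_{ij}\le\Lambda_{\ell-1}c_i\quad(j\in Q).
\end{equation}
Light tests with the same triple $(o,\ell,F)$ form a class. There are at most $K=1+d^22^d$ classes in total, and we set $\alpha=\delta/(2K)$.

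\paragraph{Emulators.} Suppose that a class has been partitioned into batches. A \emph{client} requests distinct tests of this class, of total cost at most $1$, and then halts. Its decisions may depend on earlier answers. An \emph{emulator} answers each request with an element of $[d]$, using randomness and performing whole batches of the class as it sees fit. A run is \emph{covered} if, when the client halts, the tally of the performed tests is coordinatewise at least the tally of the answers. Answers are \emph{truthful} if each is drawn independently from the distribution of the requested test. We call an emulator \emph{accurate} if it has two properties:
\begin{enumerate}
\item \emph{Cost:} The performed tests always cost at most $\alpha$ more than the requested ones.
\item \emph{Distribution:} For every deterministic client, the pair (answers, indicator that the run is covered) is within total variation distance $\alpha$ of the pair (truthful answers, $1$).
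\end{enumerate}
Emulators appear only in the analysis. Our algorithm computes nothing but their batches.

\begin{lemma}\label{lem:emulator}
For a suitable choice of $\eta,\Lambda_1,\dots,\Lambda_d$, every class can be partitioned in polynomial time into $\alpha^{-O(1)}$ batches that admit an accurate emulator.
\end{lemma}

\paragraph{Deriving Theorem~\ref{thm:batch}.} We may assume that $\pi$ is deterministic. The strategy $\beta$ runs $\pi$ and passes each request to the emulator of its class. It halts $\pi$ before the requested cost would exceed $1$, or upon an answer of probability zero. If the real tally is then outside $\cG$, it performs all remaining batches.

Let $L$ be the requested cost if $\pi$ stopped by itself with its answers tallying in $\cG$ and all runs are covered. Otherwise, let $L=1$. Since $\cG$ is upward closed, $\min\{C_\beta,1\}\le L+K\alpha$. Now replace the emulators, one at a time, by truthful answers that are declared covered. During one replacement, fixing the randomness and outcomes of all other classes leaves a deterministic client. Hence each replacement changes $\E[L]$ by at most $\alpha$. After all replacements, $L$ is distributed as $\min\{C_\pi,1\}$. The total loss is at most $2K\alpha=\delta$.

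\subsection{Emulator for heavy tests}\label{sub:heavy}

Group the heavy tests according to the vector $(\lfloor dp_{ij}/(\alpha\eta)\rfloor)_{j\in[d]}$. Two tests in one group have outcome distributions within distance $\alpha\eta$. In each group, the $\lceil1/\eta\rceil$ cheapest tests become singleton batches, and the remaining tests form one more batch. This gives $(\alpha\eta)^{-O(1)}$ batches.

The emulator answers the $k$-th request in a group with the outcome of the $k$-th cheapest test of that group. It never pays more than the requested cost, and every run is covered. There are at most $1/\eta$ requests, so the answers are within distance $\alpha$ of truthful ones.

\subsection{Covering chains of light tests}\label{sub:cover}

The sets requested by a client form an increasing chain. The next lemma follows any such chain, online, with unions of batches that dominate it in several additive statistics at once.

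\begin{lemma}\label{lem:cover}
Let $m\ge1$ and $1/\xi\ge3$ be integers. Put $M=(3/\xi)^m$, $\eta_0=\xi/(2M)$, and $\kappa=M(1/\eta_0+1)$. Let $\cN$ be a set of tests, each of cost at most $\eta_0$, and let $w^1,\dots,w^m$ be non-negative functions on $\cN$. In polynomial time, one can partition $\cN$ into at most $\kappa$ batches such that every $S\subseteq\cN$ with $c(S)\le1$ has a union of batches $R(S)$ satisfying:
\begin{enumerate}
\item Monotonicity: $S\subseteq S'$ implies $R(S)\subseteq R(S')$.
\item Domination: $w^t(R(S))\ge w^t(S)$ for all $t\in[m]$.
\item Cost: $c(R(S))\le c(S)+(5m+1)\xi$.
\item Lead: $R(S)=\cN$ or $c(R(S))\ge c(S)+3\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $t$, sort the tests by non-increasing density $w^t_i/c_i$. Cut off consecutive \emph{blocks} of cost in $[\xi,2\xi]$, until there are $2/\xi$ blocks or the tests run out. In the latter case the last block may be cheaper. If tests remain, their densities lie in $[0,r_t]$, where $r_t$ is the smallest density in the last block. Split them into $1/\xi$ \emph{groups} by dividing this interval evenly.

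The common refinement of these $m$ partitions has at most $M$ \emph{cells}. From each cell, cut off batches of cost in $[\eta_0,2\eta_0]$ in the same manner, until there are $1/\eta_0$ of them or the cell runs out. Whatever remains of the cell is its last batch.

Given $S$, let $P$ contain, from every cell $A$, the shortest initial sequence of batches of cost at least $c(S\cap A)$. Since $c(S)\le1$, no remainder batch is needed, and $c(P)\le c(S)+2\eta_0M=c(S)+\xi$. Next, let $H_t$ be the shortest initial sequence of blocks for $w^t$ with $c(H_t\setminus S)\ge3\xi$. If there is none, the blocks cost less than $2$ in total. They therefore exhaust $\cN$, and we put $H_t=\cN$. In both cases $c(H_t\setminus S)\le5\xi$. Define
\[ R(S)=P\cup H_1\cup\dots\cup H_m . \]

Each set in this union grows with $S$, which gives property~1. For any union of cells $A$, we have $c(P\cap A)\ge c(S\cap A)$. Thus $c(H_t\setminus P)\le5\xi$, which gives property~3. If $H_1\ne\cN$, then $c(R(S))\ge c(H_1)+c(S\setminus H_1)\ge c(S)+3\xi$, which gives property~4.

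For property~2, we may assume $H_t\neq\cN$. Let $r$ be the smallest density in $H_t$. For a block or group $A$ of $w^t$ outside $H_t$, let $\gamma_A$ be the difference between its largest and smallest densities. Then
\[ w^t(R(S))-w^t(S)\ \ge\ w^t(H_t\setminus S)+\sum_A\big(w^t(P\cap A)-w^t(S\cap A)\big)\ \ge\ 3\xi r-\sum_A\gamma_A\,c(S\cap A). \]
The blocks in the last sum cost at most $2\xi$ each, and their values $\gamma_A$ add up to at most $r$. The groups have $\gamma_A\le\xi r$, and $c(S)\le1$. The sum is therefore at most $3\xi r$.
\end{proof}

\subsection{Emulator for light tests}\label{sub:light}

\subsubsection{Preliminaries}

\paragraph{Parameters.} Let $m=2d^2$ and $\xi=1/\lceil(5m+1)/\alpha\rceil$, and take $\eta_0$ and $\kappa$ from Lemma~\ref{lem:cover}. For a sufficiently large integer $C_0$ depending only on $d$, set
\[ \Lambda_\ell=\frac{C_0}{\xi}\Big(\frac{\kappa\Lambda_{\ell-1}}{\alpha}\Big)^4\quad(\ell\in[d]),\qquad \eta=\min\Big\{\eta_0,\frac{\alpha}{C_0\kappa\Lambda_d^2}\Big\}. \]
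Both $\kappa$ and $1/\eta$ are $\alpha^{-O(1)}$. From now on, fix a light class $\cN$ with triple $(o,\ell,F)$, and write
\[ \lambda=\Lambda_{\ell-1},\qquad\Lambda=\Lambda_\ell,\qquad\sigma^2=\Lambda\xi/d . \]

\paragraph{The batches.} We apply Lemma~\ref{lem:cover} to the following functions of $i\in\cN$, padded with zero functions up to a total of $m$:
\begin{equation}\label{eq:features}
\begin{array}{ll}
\text{(a) } p_{ij}p_{ik}\quad(j\le k), & \text{(b) } p_{io}-p_{ij}\quad(j\ne o),\\[2pt]
\text{(c) } d\,p_{io}p_{ij}-\Lambda c_i\quad(j\in F),\qquad & \text{(d) } \lambda\eta-p_{ij}\quad(j\in Q).
\end{array}
\end{equation}
They are non-negative by \eqref{eq:class} and because $p_{io}=\max_jp_{ij}\ge1/d$.

\paragraph{Mixed laws.} Vectors below are indexed by $F\cup Q$. Let $e_j$ be the $j$-th unit vector, with $e_o=0$. Then $\bar Y_A=\sum_{i\in A}e_{X_i}$ is the tally of $A$ without coordinate $o$. Let $\mu(A)$ be its mean, and let $\Sigma(A)$ be the covariance matrix of its $F$-part. Writing $e'_j$ for the $F$-part of $e_j$, we have
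\begin{equation}\label{eq:cov}
\Sigma(A)=\sum_{j<k}\Big(\sum_{i\in A}p_{ij}p_{ik}\Big)(e'_j-e'_k)(e'_j-e'_k)^{\top}.
\end{equation}
Let $\cD(\mu,\Sigma)$ be the product of the Gaussian law $N(\mu_F,\Sigma)$ on the coordinates in $F$ and of Poisson laws with means $\mu_j$ on the coordinates $j\in Q$. We write $\rnd z$ for $\lfloor z+\frac12\rfloor$, applied coordinatewise. The next claim, proved in Appendix~\ref{app:step}, says that adding one outcome almost preserves this family of laws.

\begin{claim}\label{clm:step}
Suppose that $\Sigma\succeq\diag(s_j)_{j\in F}$, where all $s_j\ge\tau^2\ge1$. Let $i\in\cN$, and let $Z\sim\cD(\mu,\Sigma)$ be independent of $X_i$. Then
\[ \tv\Big(Z+e_{X_i},\ \cD\big(\mu+\mu(\{i\}),\Sigma+\Sigma(\{i\})\big)\Big)=O\Big(\sum_{j\in F}\frac{p_{io}p_{ij}}{s_j^{3/2}}+c_i\Big(\frac\lambda\tau+\lambda^2\eta\Big)\Big). \]
\end{claim}

Consider a sequence of applications of this claim, to tests of total cost at most $2$. We call it \emph{monotone} if, read either forward or backward, each $s_j$ increases by $p_{io}p_{ij}$ after the application to test $i$. For $0\le x\le1\le s$ we have $x/s^{3/2}\le2^{3/2}\int_s^{s+x}y^{-3/2}dy$. Hence the errors of a monotone sequence add up to
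\begin{equation}\label{eq:run}
O\Big(\int_{\tau^2}^\infty y^{-3/2}\,dy+\frac\lambda\tau+\lambda^2\eta\Big)=O\Big(\frac\lambda\tau+\lambda^2\eta\Big).
\end{equation}
In Appendix~\ref{app:clt}, we deduce the following.

\begin{claim}\label{clm:clt}
Let $A\subseteq\cN$ with $\xi\le c(A)\le1$, and let $Z\sim\cD(\mu(A),\Sigma(A))$. Then $\tv(\bar Y_A,\rnd Z)=O(\lambda/\sqrt\sigma+\lambda^2\eta)$.
\end{claim}

\paragraph{Admissible pairs.} Below, $S$ is the set of answered requests and $R$ is the set of tests whose outcomes have entered the bank. The pair $(R,S)$ is \emph{admissible} if $c(S)\le1$, $R(S)\subseteq R\subseteq\cN$, and $c(\cN\setminus S)\ge\xi$. For such a pair and a function $w$, put $\Delta w=w(R)-w(S)$. By Lemma~\ref{lem:cover}, $\Delta c\ge\xi$, and $\Delta w\ge0$ for every function in \eqref{eq:features}. Functions~(a) give $\Delta p_j=\sum_k\Delta(p_jp_k)\ge0$. Together with \eqref{eq:cov}, functions~(a) and~(c) give
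\begin{equation}\label{eq:floor}
\Sigma(R)-\Sigma(S)\succeq\diag(s_j)_{j\in F},\qquad\text{where } s_j=\Delta(p_op_j)\ge\frac{\Lambda}{d}\,\Delta c\ge\sigma^2 .
\end{equation}
Therefore, the law
\[ \cD_{R,S}=\cD\big(\mu(R)-\mu(S),\ \Sigma(R)-\Sigma(S)\big) \]
is well defined. It is the intended law of the balance. The next claim, proved in Appendix~\ref{app:solvent}, shows that such a balance is rarely overdrawn.

\begin{claim}\label{clm:solvent}
Let $(R,S)$ be admissible and let $Z\sim\cD_{R,S}$. With probability $1-O(\sigma^{-2}+\lambda\eta)$, the entries of $\rnd Z$ are non-negative and sum to at most $|R|-|S|$.
\end{claim}

\subsubsection{The bank}

If $c(\cN)<2\xi$, the emulator performs all of $\cN$ and reports the true outcomes. Otherwise, it maintains a balance $Z$ through four operations:
\begin{itemize}
\item \emph{Opening:} Perform $R=R(\emptyset)$. Draw $Z$ from $\cD_{R,\emptyset}$ conditioned on $\rnd Z=\bar Y_R$.
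\item \emph{Deposit of $i\notin R$:} Perform test $i$, add $e_{X_i}$ to $Z$, and add $i$ to $R$.
\item \emph{Withdrawal of $i\notin S$:} Let $X'$ be a fresh copy of $X_i$, and let $Z'\sim\cD_{R,S\cup\{i\}}$ be independent of it. Draw $x$ from the conditional law of $X'$ given $Z'+e_{X'}=Z$. Answer $x$, subtract $e_x$ from $Z$, and add $i$ to $S$.
\item \emph{Closing, when $R=\cN$:} Draw fresh outcomes for all tests of $\cN\setminus S$, conditioned on their tally without coordinate $o$ being $\rnd Z$. Use these values to answer all later requests.
\end{itemize}
Whenever a conditional law is undefined, an arbitrary value is used.

The emulator starts by opening the bank. On request $i$, it deposits the tests of $R(S\cup\{i\})\setminus R(S)$ one by one, and then withdraws $i$. If now $c(\cN\setminus S)<2\xi$, it deposits all remaining tests and closes the bank. Each series of deposits consists of whole batches. Since $\eta\le\xi$, every pair $(R,S)$ that occurs up to the closing is admissible.

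\subsubsection{Analysis}

\paragraph{Cost.} The performed tests cost at most $(5m+1)\xi\le\alpha$ more than the requested ones while the bank is open. Once it closes, the difference is below $2\xi$.

\paragraph{Coverage.} While the bank is open, $\rnd Z$ is the real tally minus the tally of the answers, on all coordinates other than $o$. On coordinate $o$, this difference is $|R|-|S|-\sum_j\rnd{Z_j}$. A run that halts before the closing is therefore covered exactly in the event of Claim~\ref{clm:solvent}. If the conditional law at the closing is defined, the earlier answers and the newly drawn values together have tally exactly $Y_\cN$. Such a run is covered whenever it halts.

\paragraph{Distribution.} Fix a deterministic client, and pad its runs with idle operations so that they have equal length. After $t$ operations, the answers so far determine $R$, $S$, and the next operation. A deposited outcome is independent of the past. Hence operation $t$ acts as a Markov kernel $T_t$ on the state, which consists of the answers and $Z$. After the closing, $Z$ is replaced in the state by the drawn values and an indicator that their conditional law was defined.

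Let $\nu_t$ be the following ideal law of the state after $t$ operations. The answers are truthful. Given the answers, $Z\sim\cD_{R,S}$ if the bank is open. If it is closed, the drawn values are truthful and the indicator is $1$. Kernels do not increase total variation distance. Thus, the final state differs from its ideal law by at most the error of the opening plus $\sum_{t\ge2}\tv(\nu_{t-1}T_t,\nu_t)$. We bound each term conditionally on the answers so far.
\begin{itemize}
\item For the opening, the error equals the distance between $\bar Y_{R(\emptyset)}$ and the rounding of $\cD_{R(\emptyset),\emptyset}$. Claim~\ref{clm:clt} applies with $A=R(\emptyset)$.
\item For a deposit, the error is bounded by Claim~\ref{clm:step}, applied to $\cD_{R,S}$ with the values $s_j$ of \eqref{eq:floor} and with $\tau=\sigma$.
\item For a withdrawal, suppose that $Z$ had exactly the law of $Z'+e_{X'}$. Then the answer and the new balance would have the joint law of $(X',Z')$, which is the ideal one. So the error is at most $\tv(Z'+e_{X'},\cD_{R,S})$. This is bounded by Claim~\ref{clm:step}, applied to $\cD_{R,S\cup\{i\}}$.
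\item For the closing, the result would be ideal if $\rnd Z$ had the law of $\bar Y_{\cN\setminus S}$. Since $\cD_{\cN,S}=\cD(\mu(\cN\setminus S),\Sigma(\cN\setminus S))$, Claim~\ref{clm:clt} applies with $A=\cN\setminus S$.
\end{itemize}
All these errors are averaged over the same truthful answers, so it suffices to bound their sum along any one run. There are at most $\kappa$ batches. The deposits and withdrawals therefore form at most $2\kappa+1$ monotone sequences, each bounded by \eqref{eq:run}. Adding the errors of Claims~\ref{clm:clt} and~\ref{clm:solvent}, the total is
\[ O\Big(\frac{\kappa\lambda}{\sqrt\sigma}+\kappa\lambda^2\eta\Big)=O\big(\alpha\,C_0^{-1/4}\big). \]
This is at most $\alpha$ for large $C_0$, which proves Lemma~\ref{lem:emulator} and Theorem~\ref{thm:batch}.

\section{EPTAS for Adaptive Strategies}\label{sec:adaptive}

An optimal strategy may incur significant cost at many scales, some of them reached with tiny probability. We now show that the additive guarantee of Theorem~\ref{thm:batch} is nevertheless sufficient, because an adaptive strategy can plan afresh whenever it reaches a new scale.

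\begin{theorem}\label{thm:adaptive}
For every $\eps\in(0,1)$, there is a deterministic adaptive strategy for the tallying problem with expected cost at most $(1+\eps)\opt$. Its total computation time, on any sequence of outcomes, is $2^{2^{O(1/\eps)}}\cdot|\cI|^{O(1)}$.
\end{theorem}

\paragraph{Outline.} Section~\ref{sub:dp} optimizes over batch strategies at one scale. Section~\ref{sub:phases} chooses, by averaging, the scales at which to plan again.

\subsection{Residual instances and the dynamic program}\label{sub:dp}

A \emph{state} $s$ consists of the performed tests and their tally $y$. It defines a residual instance on the remaining tests, whose goal is to add a tally $y'$ with $y+y'\in\cG$. Let $V(s)$ be the optimum of this instance, and let
\[ g_s(B)=\min_\pi\E[\min\{C_\pi,B\}], \]
where $\pi$ ranges over its strategies.

\begin{lemma}\label{lem:dp}
Given $s$, $B$, and $\delta$, one can compute a deterministic batch strategy $\beta$ with $\E[\min\{C_\beta,B\}]\le g_s(B)+\delta B$, together with $\Pr[C_\beta>B]$. The running time is $2^{\delta^{-O(1)}}$ times a polynomial in the input size.
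\end{lemma}

\begin{proof}
Take the batches of Theorem~\ref{thm:batch} for the residual instance. For a union $R$ of batches and an overall tally $y$, define
\[ W(R,y)=\begin{cases}\min\{c(R),B\}&\text{if } y\in\cG,\\ \min_{A}\E[W(R\cup A,\,y+Y_A)]&\text{otherwise,}\end{cases} \]
where $A$ ranges over the batches outside $R$. There are at most $2^{\delta^{-O(1)}}(n+1)^d$ reachable pairs, and the law of each $Y_A$ is computed by convolution. By backward induction, the minimizing choices are optimal among all batch strategies, including randomized ones. Theorem~\ref{thm:batch} gives the guarantee, and a forward pass gives the law of $C_\beta$.
\end{proof}

\subsection{The choice of scales and final algorithm}\label{sub:phases}

Assume that $J=1/\eps\ge28$ is an integer, and let $\delta=\eps4^{-J}$.

\paragraph{The algorithm.} The strategy works in phases and maintains a scale $b$, initially $\min_ic_i$. While the current state $s$ has not reached the goal, it proceeds as follows:
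\begin{enumerate}
\item Put $B_j=2^jb$. For $J<j\le2J$, compute the strategy $\beta_j$ of Lemma~\ref{lem:dp} for $s$ and $B_j$.
\item Choose $j$ minimizing $\theta_j=B_j\Pr[C_{\beta_j}>B_j]$.
\item Follow $\beta_j$. If its next batch would bring the spending of this phase above $B_j$, \emph{cut} the phase before that batch and set $b=B_j$.
\end{enumerate}
No phase is cut once $b\ge c([n])$. The number of phases is thus polynomial, and the running time follows from Lemma~\ref{lem:dp}.

\paragraph{Analysis: one phase.} We \emph{charge} a phase $\min\{C_{\beta_j},B_j\}$. This is at least its actual spending, and equals $B_j$ if the phase is cut.

\begin{lemma}\label{lem:phase}
If a phase starts in state $s$ at scale $b$, and $s'$ is the state in which it ends, then
\[ \E[\mathrm{charge}+V(s')]\le V(s)+2\eps\,g_s(4^Jb)+3\eps b . \]
\end{lemma}

\begin{proof}
Since $\delta B_j\le\eps b$, every candidate $j$ satisfies
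\[ \tfrac12\theta_j\le\E[\min\{C_{\beta_j},B_j\}]-\E[\min\{C_{\beta_j},B_{j-1}\}]\le g_s(B_j)-g_s(B_{j-1})+\eps b . \]
Averaging over the $J$ candidates, the chosen one has $\theta_j\le2\eps\,g_s(4^Jb)+2\eps b$.

Let $C^*$ be the cost of an optimal strategy for $s$, evaluated on the same outcomes. From $s'$, we could run this strategy and skip the tests already performed. As $\cG$ is upward closed, $V(s')$ is at most the expectation of $C^*$ given the history of the phase. Moreover, $V(s')=0$ unless the phase is cut, and this event is determined by the same history. Therefore,
\[ \E[V(s')]\le\E[C^*\cdot\mathbf 1_{\mathrm{cut}}]\le\theta_j+\E[(C^*-B_j)^+]. \]
On the other hand, $\E[\mathrm{charge}]\le g_s(B_j)+\eps b\le\E[\min\{C^*,B_j\}]+\eps b$. Adding the two bounds proves the lemma.
\end{proof}

\paragraph{Analysis: all phases.} Let $A$ be the total charge, and let $s_k$ and $b_k$ be the state and scale at the start of phase $k$. From that point on, our algorithm is a strategy for $s_k$ that costs at most $A$. Hence $g_{s_k}(4^Jb_k)$ is at most the conditional expectation of $\min\{A,4^Jb_k\}$. Summing Lemma~\ref{lem:phase} over the phases that take place,
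\[ \E[A]\le\opt+\eps\cdot\E\Big[\sum_k\big(2\min\{A,4^Jb_k\}+3b_k\big)\Big]. \]
Each such phase has $b_k\le A$. Indeed, at least one test is performed, and for $k>1$ the scale $b_k$ is the charge of the preceding phase. Since $b_{k+1}\ge2^{J+1}b_k$, we get $\sum_kb_k\le2A$. All phases but the last two satisfy $4^Jb_k\le b_{k+2}$, so $\sum_k\min\{A,4^Jb_k\}\le4A$. It follows that $\E[A]\le\opt+14\eps\,\E[A]$. As $A$ is bounded, $\E[A]\le(1+28\eps)\opt$, and rescaling $\eps$ proves Theorem~\ref{thm:adaptive}.

\section{PTAS for Non-Adaptive Strategies}\label{sec:nonadaptive}

In this section, outcomes are bits with $\Pr[X_i=1]=p_i\in(0,1)$, and $Y_S$ denotes the number of ones in $S$. We use $\opt$ for the least expected cost of a permutation.

\begin{theorem}\label{thm:nonadaptive}
For every $\eps\in(0,1)$, a permutation of expected cost at most $(1+\eps)\opt$ can be computed deterministically in time $|\cI|^{2^{O(1/\eps)}}$.
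\end{theorem}

\subsection{Technical overview}

We assume that $1/\eps\geq 2$ is an integer and prove a ratio of $1+O(\eps)$. Let $u(S)$ be the probability that the goal has not been reached after testing $S$. This function is non-increasing in $S$. Moreover, $u(S)=\Pr[Y_S\in U]$ for a set $U\subseteq\{0,\dots,|S|\}$ that depends only on $|S|$.

\paragraph{Step 1: Additive signatures.} In Section~\ref{sub:signature}, we show that a few additive statistics control $u(S)$ with small relative error, however small $u(S)$ may be.

\begin{lemma}\label{lem:signature}
There are a set $\cZ$ of $|\cI|^{O(1)}$ positive numbers and integer vectors $\sg_z(i)$, for $z\in\cZ$ and $i\in[n]$, with the following property. For every $S\subseteq[n]$ there are $z^+,z^-\in\cZ$ such that, for all $S'\subseteq[n]$,
\[ \sg_{z^+}(S')=\sg_{z^+}(S)\ \text{ and }\ \sg_{z^-}(S')=\sg_{z^-}(S)\quad\Longrightarrow\quad u(S')\le(1+O(\eps))\,u(S). \]
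The vectors have dimension $\eps^{-O(1)}$. Their entries, and the time to compute them, are bounded by $|\cI|^{\eps^{-O(1)}}$.
\end{lemma}

\paragraph{Step 2: An incremental knapsack problem.} Let $\Gamma=2^{1/\eps}$. Between spending levels $b$ and $\Gamma b$, we represent a permutation by a chain of sets with capacities $b,2b,\dots,\Gamma b$. Section~\ref{sub:chains} constructs a small family that approximately dominates all such chains.

\begin{lemma}\label{lem:chains}
Given $b>0$, one can compute in time $|\cI|^{2^{O(1/\eps)}}$ a family of chains $S_1\subseteq\dots\subseteq S_\Gamma$, each with $c(S_j)\le(j+1)b$ for all $j$, that has the following property. For every chain $S_1^*\subseteq\dots\subseteq S^*_\Gamma$ with $c(S^*_j)\le jb$, some member satisfies $u(S_j)\le(1+O(\eps))\,u(S_j^*)$ for all $j$.
\end{lemma}

\paragraph{Step 3: Joining the scales.} In Section~\ref{sub:shift}, we select one chain per scale and concatenate them. The boundaries between scales are placed by the shifting method \citep{HM85,Baker94}. Both \citet{FSZ20} and, for unit costs, \citet{NRS25} use shifting for a similar purpose.

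\subsection{Proof of Lemma~\ref{lem:signature}: Additive signatures}\label{sub:signature}

We need a moment-matching bound whose error is small compared with the largest point probability. It is proved in Appendix~\ref{app:moments}.

\begin{claim}\label{clm:moments}
There is an integer $h=O(\eps^{-6})$ with the following property. Let $(q_i)$ and $(q'_i)$ be lists of numbers in $[0,1]$. Suppose that their entries in $[0,\frac12]$ have the same power sums of orders $0,\dots,h$, and so do their entries in $(\frac12,1]$. Then the laws $P$ and $P'$ of the corresponding sums of independent bits satisfy $\tv(P,P')\le\eps\max_yP(y)$.
\end{claim}

\paragraph{Tilting.} For $z>0$, let $m_i(z)=1-p_i+p_iz$ and $q_i(z)=p_iz/m_i(z)$. Let $P^z_S$ be the law of a sum of independent bits with means $q_i(z)$, $i\in S$, and let $M_S(z)=\prod_{i\in S}m_i(z)$. Then
\begin{equation}\label{eq:tilt}
\Pr[Y_S=y]=M_S(z)\,z^{-y}\,P_S^z(y).
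\end{equation}
Let $\omega$ be the largest of the ratios $p_i/(1-p_i)$ and their inverses. We take $\cZ$ to be the set of integer powers of $1+1/n$ in $[1/(2n\omega),2n\omega]$.

\paragraph{The signature.} Put $N=n(n+1)/\eps$ and $a_i=\lfloor Nq_i(z)\rfloor$. The vector $\sg_z(i)$ consists of the entry $\lfloor\log_{1+\eps/n}m_i(z)\rfloor$ and, for $k=0,\dots,h$, the entries $a_i^k\,\mathbf 1[a_i\le N/2]$ and $a_i^k\,\mathbf 1[a_i>N/2]$. Here $0^0=1$.

Suppose that $\sg_z(S')=\sg_z(S)$. Then $|S'|=|S|$ and $M_{S'}(z)\le e^\eps M_S(z)$. Replacing every $q_i(z)$ by $a_i/N$ moves each of $P_S^z$ and $P^z_{S'}$ by at most $n/N\le\eps\max_yP^z_S(y)$ in total variation. Claim~\ref{clm:moments} applies to the rounded lists, and so
\begin{equation}\label{eq:close}
\tv(P^z_S,P^z_{S'})\le4\eps\max_yP_S^z(y).
\end{equation}

\paragraph{Choosing the tilts.} Fix $S$, and let $r_y=\Pr[Y_S=y-1]/\Pr[Y_S=y]$ for $1\le y\le|S|$. The probability $\Pr[Y_S=y]$ is proportional to the $y$-th elementary symmetric polynomial $E_y$ of the odds $p_i/(1-p_i)$, $i\in S$. By Newton's inequalities, $r_y$ is non-decreasing. Also, $yE_y/E_{y-1}$ is an average of sums of $|S|-y+1$ odds, so $r_y\in[1/(n\omega),n\omega]$. By \eqref{eq:tilt}, both $y-1$ and $y$ are modes of $P_S^{r_y}$.

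Let $y_0$ be a mode of $Y_S$, and split $U$ into $U^+=\{y\in U:y\ge y_0\}$ and $U^-=U\setminus U^+$. An empty part contributes nothing, and its tilt is arbitrary. Otherwise, let $y^+=\min U^+$. This point is a mode of $P^z_S$ for some $z\in[1,n\omega]$: take $z=1$ if $y^+=y_0$, and $z=r_{y^+}$ if not. Round $z$ up to $z^+\in\cZ$. The rounding changes the ratio of any two point probabilities by a factor of at most $(1+1/n)^n\le e$. Hence $P_S^{z^+}(y^+)\ge e^{-1}\max_yP_S^{z^+}(y)$.

By \eqref{eq:tilt}, for $T\in\{S,S'\}$ and $z=z^+$,
\[ \Pr[Y_T\in U^+]=M_T(z)\,z^{-y^+}\sum_{y\in U^+}z^{y^+-y}\,P^z_T(y). \]
The coefficients $z^{y^+-y}$ lie in $[0,1]$. By \eqref{eq:close}, the sums for $S$ and $S'$ differ by at most $4e\eps\,P^z_S(y^+)$, while the sum for $S$ is at least $P^z_S(y^+)$. Thus,
\[ \Pr[Y_{S'}\in U^+]\le e^\eps(1+4e\eps)\Pr[Y_S\in U^+]. \]
For $U^-$, take $y^-=\max U^-$ and round $r_{y^-+1}\le1$ down to $z^-\in\cZ$. The coefficients $(z^-)^{y^--y}$ again lie in $[0,1]$, and the same bound follows. Since $S$ and $S'$ share the set $U$, adding the two bounds proves the lemma.

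\subsection{Proof of Lemma~\ref{lem:chains}: Enumerating chains}\label{sub:chains}

Ignore the tests of cost above $\Gamma b$, and enumerate all choices of $z_j^+,z_j^-\in\cZ$ for $j\in[\Gamma]$. For one such choice, the \emph{profile} of a chain lists, for every $j$, the quantities
\[ \sg_{z_j^+}(S_j),\qquad\sg_{z_j^-}(S_j),\qquad\sum_{i\in S_j}\lfloor nc_i/b\rfloor . \]
A chain is specified by giving each test an insertion time in $[\Gamma]\cup\{\infty\}$, and its profile is a sum of contributions of individual tests. There are $|\cI|^{2^{O(1/\eps)}}$ possible profiles and choices of tilts. We process the tests one at a time, try all insertion times, and keep one partial chain for each profile attained. At the end, we output the stored chains that satisfy $c(S_j)\le(j+1)b$ for all $j$.

Given $(S^*_j)$, consider the tilts that Lemma~\ref{lem:signature} provides for its sets. Some stored chain $(S_j)$ has the same profile. The rounded costs agree, so $c(S_j)\le c(S^*_j)+b$ and this chain is output. Lemma~\ref{lem:signature} gives the bound on $u(S_j)$.

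\subsection{Shifting and final algorithm}\label{sub:shift}

\paragraph{Choosing the scales.} Normalize costs so that $\min_ic_i=1$. Let $C^*\ge1$ be the random cost of an optimal permutation, and let $u^*(x)=\Pr[C^*>x]$. For a shift $r\in[1/\eps]$, put $B_k=2^{-r}\Gamma^k$ and $\Omega_r=\sum_{k\ge0}B_k\,u^*(B_k)$. Each power of two occurs for at most one shift, and the powers of two below $C^*$ sum to at most $2C^*$. Hence $\sum_r\Omega_r\le2\opt$, and some shift has $\Omega_r\le2\eps\opt$. The expected cost of a permutation can be computed in polynomial time, so we may try all shifts and keep the best result. We analyze a shift with $\Omega_r\le2\eps\opt$.

\paragraph{The algorithm.} Let $\bar k$ be the first index with $B_{\bar k}\ge c([n])$. For each $k\in[\bar k]$, apply Lemma~\ref{lem:chains} with $b=B_{k-1}$, and select the chain $(S_{k,j})_j$ minimizing
\[ \Phi_k=B_{k-1}\sum_{j=1}^{\Gamma-1}u(S_{k,j})+5B_k\,u(S_{k,\Gamma}). \]
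List the tests of the sets $S_{k,j}$ in lexicographic order of $(k,j)$, omitting repetitions, and append all remaining tests. Let $C$ be the random cost of this permutation.

\paragraph{Analysis.} The chains that precede the $k$-th one cost at most $\sum_{l<k}2B_l\le4B_{k-1}$ in total. Thus $S_{k,j}$ lies in a prefix of cost at most $(j+5)B_{k-1}$, and $\Pr[C>x]\le u(S_{k,j})$ for $x\ge(j+5)B_{k-1}$. It follows that the integral of $\Pr[C>x]$ over $[6B_{k-1},6B_k]$ is at most $\Phi_k$. Since $C\le B_{\bar k}$, we obtain $\E[C]\le6B_0+\sum_k\Phi_k$.

To bound $\Phi_k$, let $S^*_j$ be the longest prefix of the optimal permutation that costs at most $jB_{k-1}$. Then $u(S^*_j)=u^*(jB_{k-1})$. As $u^*$ is non-increasing, Lemma~\ref{lem:chains} gives
\[ \Phi_k\le(1+O(\eps))\Big(\int_{B_{k-1}}^{B_k}u^*(x)\,dx+B_{k-1}u^*(B_{k-1})+5B_k\,u^*(B_k)\Big). \]
Finally, $B_0<1$ implies $u^*(B_0)=1$, and hence $B_0\le\Omega_r$. Altogether,
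\[ \E[C]\le6\Omega_r+(1+O(\eps))(\opt+6\Omega_r)=(1+O(\eps))\opt . \]
Lemma~\ref{lem:chains} is invoked polynomially many times, which completes the proof of Theorem~\ref{thm:nonadaptive}.

\appendix

\section{Additional Proofs from Section~\ref{sec:batch}}

\subsection{Proof of Claim~\ref{clm:step}}\label{app:step}

Drop the index $i$ from $p_{ij}$, and let $\rho=\sum_{k\in Q}p_k\le d\lambda c_i\le d\lambda\eta$. Write $e_{X_i}=W+U$, where $W$ is supported on $F$ and $U$ on $Q$. We make three replacements.

First, replace $U$ by a copy $U'$ that is independent of everything else. With $[x]$ denoting a point mass at $x$, the law of $W+U'$ minus the law of $W+U$ is
\[ \sum_{j\in F}\sum_{k\in Q}p_jp_k\Big(\big([e_j+e_k]-[e_k]\big)-\big([e_j]-[0]\big)\Big). \]
Shifting a Gaussian of covariance $\Sigma\succeq\tau^2I$ by a unit vector changes it by $O(1/\tau)$ in total variation. After $Z$ is added, this replacement therefore costs $O(\rho/\tau)$.

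Second, replace $U'$ by independent Poisson variables with means $p_k$, $k\in Q$. In both cases, the vector is a sum of independent unit vectors, each equal to $e_k$ with probability $p_k/\rho$. Their number is Bernoulli in one case and Poisson in the other, with mean $\rho$. This replacement costs at most $\rho^2$.

Third, following Lindeberg's method, replace $W$ by a Gaussian $W'$ with the same mean and covariance. The $F$-part and $Q$-part are now independent, so only the former matters. Let $\phi$ be the density of $Z_F+\E W$. For any $x\in\mathbb R^F$, Taylor's theorem gives
\[ \Big\|\phi(\cdot-x)-\phi+\partial_x\phi-\tfrac12\partial_x^2\phi\Big\|_1\le\tfrac16\|\partial_x^3\phi\|_1=O\big((x^\top\Sigma^{-1}x)^{3/2}\big)=O\Big(\sum_{j\in F}\frac{|x_j|^3}{s_j^{3/2}}\Big), \]
where $\partial_x$ is the derivative along $x$. Take expectations over $x=W-\E W$ and over $x=W'-\E W$. The terms of order at most two agree. In both cases, $\E|x_j|^3\le2p_j\le2d\,p_op_j$. This replacement thus costs $O(\sum_{j\in F}p_op_j/s_j^{3/2})$.

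The resulting law is $\cD(\mu+\mu(\{i\}),\Sigma+\Sigma(\{i\}))$, and the three errors sum to the claimed bound.

\subsection{Proof of Claim~\ref{clm:clt}}\label{app:clt}

We first show that $\tv(\bar Y_A,\bar Y_A+e_j)=O(1/\sigma)$ for $j\in F$. Since $p_{ij}\le p_{io}$, test $i$ can be generated so that, with probability $2p_{ij}$, it is a fair coin between $o$ and $j$. Condition on which tests are coins, say $L$ of them, and on the outcomes of the others. Coordinate $j$ is then a constant plus a $\mathrm{Bin}(L,\frac12)$ variable, and the other coordinates of $\bar Y_A$ are fixed. A unit shift changes this law by $O((L+1)^{-1/2})$. We have $\E L\ge2\Lambda\xi\ge\sigma^2$ and $\mathrm{Var}(L)\le\E L$. By Chebyshev's inequality, $L\ge\sigma^2/2$ except with probability $4/\sigma^2$, and the bound follows.

Now let $\tau=\sqrt\sigma$, and let $Z_0\sim\cD(0,\tau^2I)$ be independent of the tests. Adding the outcomes of $A$ to $Z_0$, one by one, is a monotone sequence of applications of Claim~\ref{clm:step}, starting from $s_j=\tau^2$. By \eqref{eq:run},
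\[ \tv\big(Z_0+\bar Y_A,\ \cD(\mu(A),\Sigma(A)+\tau^2I)\big)=O(\lambda/\tau+\lambda^2\eta). \]
By \eqref{eq:class} and \eqref{eq:cov}, $\Sigma(A)\succeq\sigma^2I$. In an eigenbasis of $\Sigma(A)$, removing $\tau^2I$ changes each variance by a relative amount of at most $\tau^2/\sigma^2$. It therefore changes the Gaussian law by $O(\tau^2/\sigma^2)$. Finally, $\rnd{Z_0+\bar Y_A}=\bar Y_A+\rnd{Z_0}$. Since $\E\|\rnd{Z_0}\|_1=O(\tau)$, the first paragraph shows that this vector is within distance $O(\tau/\sigma)$ of $\bar Y_A$. The claim follows from the triangle inequality.

\subsection{Proof of Claim~\ref{clm:solvent}}\label{app:solvent}

Write $\mu_j=\Delta p_j\ge0$ for all $j\in[d]$, so that $\sum_j\mu_j=|R|-|S|$. The Poisson coordinates of $Z$ are never negative.

If $F=\emptyset$, functions~(d) in \eqref{eq:features} give $\mu_j\le\lambda\eta(|R|-|S|)$ for $j\ne o$. By Markov's inequality, the entries of $Z$ sum to $|R|-|S|+1$ or more with probability at most $d\lambda\eta$.

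Suppose that $F\ne\emptyset$. For $j\in F$, we have $\mathrm{Var}(Z_j)=\mu_j-\Delta(p_j^2)\le\mu_j$ and $\mu_j\ge s_j\ge\sigma^2$. Hence $\Pr[Z_j<0]\le\sigma^{-2}$. By functions~(b), every coordinate of $Z$ has variance at most $\mu_o$, and $\mu_o\ge\sigma^2\ge d$. If the entries of $\rnd Z$ sum to more than $|R|-|S|$, then some $j\neq o$ has $\rnd{Z_j}>\mu_j+\mu_o/d$, and thus $Z_j>\mu_j+\mu_o/(2d)$. By Chebyshev's inequality, this has probability at most $4d^3/\mu_o=O(\sigma^{-2})$.

\section{Additional Proofs from Section~\ref{sec:nonadaptive}}

\subsection{Proof of Claim~\ref{clm:moments}}\label{app:moments}

We take $h\ge3$, so $P$ and $P'$ have the same mean $\mu$ and the same variance $v^2$. By Chebyshev's inequality, $\max_yP(y)\ge3/(16v+4)$. Let $v_0$ be a sufficiently large constant times $\eps^{-3}$.

\paragraph{Large variance: $v>v_0$.} Let $\varphi$ and $\varphi'$ be the two characteristic functions. Since $|1-q+qe^{\mathrm it}|^2=1-4q(1-q)\sin^2(t/2)$, both have modulus at most $\exp(-2v^2t^2/\pi^2)$ on $[-\pi,\pi]$.

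For $|t|\le\frac12$, we have $|q(e^{\mathrm it}-1)|\le\frac12$. The fourth derivative of $\log(1-q+qe^{\mathrm it})$ is $w(1-w)(1-6w+6w^2)$, where $w=qe^{\mathrm it}/(1-q+qe^{\mathrm it})$. On this range it is $O(q(1-q))$. The Taylor coefficients at $0$ of orders up to three are polynomials in $q$ of degree at most three, so their sums over the two lists agree. Hence $|\log\varphi(t)-\log\varphi'(t)|=O(v^2t^4)$. Using $|e^a-e^b|\le|a-b|\max\{|e^a|,|e^b|\}$, we obtain
\[ |\varphi(t)-\varphi'(t)|=O\big(v^2t^4\exp(-2v^2t^2/\pi^2)\big). \]
For $\frac12\le|t|\le\pi$, the same estimate follows from the bound on the moduli, as $v\ge1$. Fourier inversion now gives $\max_y|P(y)-P'(y)|=O(v^{-3})$.

The points with $|y-\mu|\le v^{5/3}$ thus contribute $O(v^{-4/3})$ to the distance. The remaining points have mass at most $v^{-4/3}$ under either law. So $\tv(P,P')=O(v^{-4/3})$, which is at most $3\eps/(16v+4)$ by the choice of $v_0$.

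\paragraph{Small variance: $v\le v_0$.} Consider only the entries in $[0,\frac12]$. In either list they sum to at most $2v_0^2$, so their $k$-th elementary symmetric polynomial $E_k$ lies in $[0,(2v_0^2)^k/k!]$. By Newton's identities, the two lists have the same $E_k$ for $k\le h$. The sum of the corresponding bits equals $y$ with probability $\sum_k(-1)^{k-y}\binom kyE_k$. The two laws of this partial sum are therefore at $\ell_1$-distance at most
\[ \sum_{k>h}\frac{(4v_0^2)^k}{k!}\le2^{-h}, \]
provided that $h\ge8ev_0^2$. For the entries in $(\frac12,1]$, the same argument applies to the numbers $1-q_i$, whose power sums up to order $h$ also agree. Hence $\tv(P,P')\le2^{-h}$, which is at most $3\eps/(16v_0+4)$ for a suitable $h=O(\eps^{-6})$.

\end{document}
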